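# A two-coordinate counterexample to the Harnack inequality for infinite-dimensional Ornstein–Uhlenbeck processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bass and Gordina proved that the Harnack inequality fails for Ornstein–Uhlenbeck processes on a Hilbert space, by estimating Green functions in dimensions tending to infinity. We give a half-page proof, using an explicit function of two coordinates and the one-dimensional Itô formula. It works for every pair of radii, and it extends to continuous Hilbert-space processes whose coordinates are nondegenerate one-dimensional diffusions. A final section treats the other two Harnack statements of their paper.

## 1. Introduction

Let $H$ be a real Hilbert space with orthonormal basis $(e_j)_{j\ge1}$. Write $x_j=\langle x,e_j\rangle$, and let $B(x,r)$ be the open ball. Let $Ae_j=a_je_j$, where $a_j>0$ and $\sum_j a_j^{-1}<\infty$. In particular, $a_j\to\infty$.

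The Ornstein–Uhlenbeck process is the continuous $H$-valued mild solution of $dZ_t=-AZ_t\,dt+dW_t$, where $W$ is a cylindrical Wiener process (see [3] for path continuity). Its coordinates satisfy
$$
dZ^j_t=dW^j_t-a_jZ^j_t\,dt,
$$
with independent standard Brownian motions $W^j$. Its generator is $L=\sum_j(\frac12\partial_j^2-a_jx_j\partial_j)$.

A continuous function $h$, bounded on bounded sets, is *harmonic on $H$* if
$$
h(x)=\mathbb E^x h(Z_{\tau_D})\qquad\text{for every bounded open }D\subset H\text{ and every }x\in D,
$$
where $\tau_D$ is the exit time from $D$. Our examples also satisfy $Lh=0$ pointwise, and $h(Z_{t\wedge\tau_D})$ is a bounded martingale. So they are harmonic in every ball in each of the usual senses.

### The known result

**Theorem (Bass–Gordina [1, Theorem 3.10]).** *Suppose also that $(a_n)$ is increasing and $a_n/n\to\infty$. There are functions $h_n$, non-negative and harmonic on $B(0,4)$, and points $z_n\in B(0,2)$ such that $h_n(z_n)/h_n(0)\to\infty$. Thus the Harnack inequality fails.*

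The proof in [1] is the only one I know. It takes for $h_n$ the Green function, with pole $4e_n$, of the first $n$ coordinates, killed when $|Z^1|$ exceeds $6$. It then needs:

- long-time and short-time estimates for a killed transition density, using an eigenfunction expansion (Lemma 3.7);
- an upper bound on $h_n(0)$, obtained in three time regimes (Proposition 3.8);
- a lower bound on $h_n(e_n)$ that is sharp enough to beat the upper bound (Proposition 3.9);
- a passage from $\mathbb R^n$ to $H$, which is left to the reader.

### What is new

All four steps can be dropped. For $a>0$ put
$$
u_a(s)=2\int_0^s\!\!\int_0^t e^{a(t^2-v^2)}\,dv\,dt,\qquad s\in\mathbb R. \tag{1}
$$

**Theorem 1.** *Let $0<r<R$ and $n\ge2$. The function*
$$
h_n(x)=u_{a_1}(R)-u_{a_1}(x_1)+u_{a_n}(x_n)
$$
*is smooth and harmonic on all of $H$, and positive on the slab $\{|x_1|<R\}$, which contains $B(0,R)$. Moreover,*
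$$
\frac{h_n(re_n)}{h_n(0)}\ \ge\ \frac{r^2}{8\,u_{a_1}(R)}\,e^{a_nr^2/2}\ \longrightarrow\ \infty\qquad(n\to\infty).
$$

The case $R=4$, $r=1$ is the Bass–Gordina theorem, with the same test points $0$ and $e_n$. Section 2 contains the whole proof. Section 3 extends it to nonlinear diffusions. Section 4 concerns the statements in [1] about Brownian motion and operators in Hörmander form.

The ingredients are classical. The function $u_a$ is the one in Feller's test for explosion [4, §5.5], and identity (4) below is Dynkin's formula. The difference $u_{a_n}(x_n)-u_{a_1}(x_1)$ is the analogue of the harmonic polynomial $y^2-x^2$. A related principle, that an elliptic Harnack inequality on a product carries information about time scales in the factors, appears in Hebisch and Saloff-Coste [2].

## 2. Proof of Theorem 1

The function $u_a$ is smooth and even, vanishes at $0$, and is strictly increasing in $|s|$. Differentiating $u_a'(s)=2e^{as^2}\int_0^se^{-av^2}dv$ gives
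$$
\tfrac12u_a''(s)-as\,u_a'(s)=1. \tag{2}
$$

**Positivity.** If $|x_1|<R$, then $u_{a_1}(x_1)<u_{a_1}(R)$. Since $u_{a_n}\ge0$, we get $h_n(x)>0$.

**The ratio.** On the square $3r/4\le t\le r$, $0\le v\le r/4$ we have $t^2-v^2\ge r^2/2$. Keeping only this square in (1) gives
$$
u_a(r)\ge\frac{r^2}{8}\,e^{ar^2/2}. \tag{3}
$$
Since $h_n(0)=u_{a_1}(R)$ and $h_n(re_n)\ge u_{a_n}(r)$, the stated bound follows. It tends to infinity because $a_n\to\infty$.

**Harmonicity.** By (2), $Lh_n=-1+1=0$. For the mean value property, let $D$ be bounded and open, $x\in D$ and $\tau=\tau_D$. By (2) and Itô's formula, for every $j$,
$$
u_{a_j}(Z^j_{t\wedge\tau})-u_{a_j}(x_j)=t\wedge\tau+\int_0^{t\wedge\tau}u_{a_j}'(Z^j_s)\,dW^j_s .
$$
As $D$ is bounded, the integrand and the left side are bounded uniformly in time. So the stochastic integral is a martingale. Taking expectations and letting $t\to\infty$ shows that $\mathbb E^x\tau<\infty$ and
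$$
\mathbb E^x u_{a_j}(Z^j_\tau)-u_{a_j}(x_j)=\mathbb E^x\tau. \tag{4}
$$
The right side does not depend on $j$. Subtracting the case $j=1$ from the case $j=n$ gives $\mathbb E^xh_n(Z_\tau)=h_n(x)$. The same subtraction before taking expectations shows that $h_n(Z_{t\wedge\tau})$ is a bounded martingale. $\blacksquare$

## 3. Consequences of the method

**One fixed pair of points suffices.** By (3), choose $2\le n_1<n_2<\cdots$ with $u_{a_{n_k}}(2^{-k}r)\ge k$. Put $z=\sum_{k\ge1}2^{-k}r\,e_{n_k}$. Then $|z|<r$, $z_1=0$, and
$$
\frac{h_{n_k}(z)}{h_{n_k}(0)}\ge \frac{k}{u_{a_1}(R)}\to\infty .
$$
So the Harnack inequality fails even if its constant may depend on the two points being compared.

**The centre is arbitrary.** Given $c\in H$ and $0<r<\rho$, take $R=|c_1|+\rho$. Then $h_n>0$ on $B(c,\rho)$. For large $n$ we have $|c_n|\le r/4$. Using (3) and the bound $u_a(s)\le s^2e^{as^2}$, we obtain
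$$
h_n(c)\le u_{a_1}(R)+r^2e^{a_nr^2/16},\qquad
h_n(c+re_n)\ge u_{a_n}(3r/4)\ge\tfrac{9r^2}{128}\,e^{9a_nr^2/32}.
$$
The ratio tends to infinity. Hence the inequality fails for every pair of concentric balls.

**The Gaussian structure is not needed.** The number $u_{a_n}(r)$ is the mean time that $Z^n$, started at $0$, takes to leave $(-r,r)$. Continuity of the paths in $H$ already forces such times to tend to infinity. This gives a more general result.

**Theorem 2.** *For each $x\in H$, suppose that under $\mathbb P^x$ the process $Z$ starts at $x$, has continuous paths in $H$, and satisfies*
$$
dZ^j_t=\sigma_j(Z^j_t)\,dW^j_t+b_j(Z^j_t)\,dt,\qquad j\ge1 .
$$
*Here $\sigma_j>0$ and $b_j$ are continuous functions on $\mathbb R$. The $W^j$ are standard Brownian motions in a common filtration, not necessarily independent.*

*Then for $0<r<R$ there are functions $h_n$, harmonic on $H$ and positive on $B(0,R)$, and points $z_n\in\{re_n,-re_n\}$ such that $h_n(z_n)/h_n(0)\to\infty$.*

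*Proof.* Define $U_j\in C^2(\mathbb R)$ by $U_j(0)=0$ and
$$
U_j'(s)=\int_0^s\frac{2}{\sigma_j(v)^2}\exp\Big(-\int_v^s\frac{2b_j(w)}{\sigma_j(w)^2}\,dw\Big)\,dv .
$$
Then $\frac12\sigma_j^2U_j''+b_jU_j'=1$, and $U_j'(s)$ has the sign of $s$. Let $M=\max U_1(\pm R)>0$, and for $n\ge2$ put
$$
h_n(x)=M-U_1(x_1)+U_n(x_n).
$$
Exactly as in Section 2, $h_n$ is harmonic on $H$ and positive on $\{|x_1|<R\}$. Also $h_n(0)=M$ and $h_n(\pm re_n)=M+U_n(\pm r)$. It remains to show that $m_n:=\max U_n(\pm r)\to\infty$.

Let $T_n$ be the exit time of $Z^n$ from $(-r,r)$, and fix $t>0$. By Itô's formula,
$$
\mathbb E^0(t\wedge T_n)=\mathbb E^0U_n(Z^n_{t\wedge T_n})\le m_n .
$$
The maps $x\mapsto x_n$ are $1$-Lipschitz and tend to $0$ pointwise. They therefore tend to $0$ uniformly on the compact set $\{Z_s:s\le t\}$. So almost surely $T_n>t$ for all large $n$. Bounded convergence gives $\liminf m_n\ge t$, and $t$ was arbitrary. $\blacksquare$

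The second open problem in [1] asks whether a Harnack inequality holds for some infinite-dimensional operator of the form Laplacian plus drift. For norm balls, Theorem 2 rules out every drift of the form $(b_j(x_j))_{j\ge1}$, with $b_j$ continuous, that yields a continuous $H$-valued process. It does not address drifts that couple the coordinates.

## 4. The other two Harnack statements of Bass and Gordina

This section is independent of the preceding ones. The continuity and coupling theorems of [1] are not considered here.

### 4.1 Brownian motion

Let $(W,H,\mu)$ be an infinite-dimensional abstract Wiener space, with Brownian motion $B_t$. Theorem 2.5 of [1] says that the Harnack inequality fails between the unit ball of $W$ and the ball of radius $1/2$ in $H$. Its proof is already short, and I claim no new idea for it. I give it with the pole moved so that the singular set misses the unit ball of $W$.

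Choose an orthonormal basis $(e_j)$ of $H$ whose coordinate functionals $\ell_j$ extend continuously to $W$. Fix $R>\max(1,\|\ell_1\|_{W^*})$, and for $n\ge3$ set
$$
g_n=\big((R-\ell_1)^2+\ell_2^2+\dots+\ell_n^2\big)^{(2-n)/2}.
$$
This function is positive, continuous and bounded on the closed unit ball of $W$.

The process $(\ell_1(B_t),\dots,\ell_n(B_t))$ is a Brownian motion in $\mathbb R^n$, and the Newtonian kernel is harmonic away from its pole. Hence $g_n(B_{t\wedge\tau})$ is a bounded martingale whenever $\tau$ is the exit time from an open subset of the unit ball. Such a $\tau$ is almost surely finite, because $\ell_1(B_t)$ is unbounded. So $g_n$ is harmonic in the ball, and
$$
\frac{g_n(e_1/4)}{g_n(0)}=\Big(\frac{R}{R-1/4}\Big)^{n-2}\to\infty .
$$

### 4.2 Operators in Hörmander form

Let $\mathcal L=\sum_{k=1}^m\nabla_{A^k}^2$, where $\nabla_{A^k}$ is differentiation along a vector field $A^k:H\to H$. In [1], the coordinates $\langle A^k,e_i\rangle$ are assumed positive, with square-summable $C_b^{1,1}$ norms. In particular, the fields are bounded and Lipschitz.

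Theorem 4.13 of [1] asserts that positive solutions of $\partial_tu=\mathcal Lu$ satisfy
$$
\log u(t_1,x)-\log u(t_2,y)\le\frac{T^2}{4(t_2-t_1)}+\frac12\log\frac{t_2}{t_1},\qquad 0<t_1<t_2\le1, \tag{5}
$$
when $x$ and $y$ are joined by an integral curve in time $T$. The argument there goes through a curvature–dimension inequality and a Li–Yau estimate. For one field, (5) reduces directly to the classical Harnack inequality for the heat equation on the line. For several fields it is false as stated.

Write $k_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t}$.

**Proposition 3.** *If $m=1$, then (5) holds for every positive classical solution on $(0,\infty)\times H$ and all $0<t_1<t_2$.*

*Proof.* Let $\gamma:\mathbb R\to H$ solve $\gamma'=A^1(\gamma)$, with $\gamma(0)=x$ and $\gamma(T)=y$. It exists for all time because $A^1$ is Lipschitz. By the chain rule, $w(t,s)=u(t,\gamma(s))$ solves $w_t=w_{ss}$. Therefore
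$$
w(t,s)=\int_{\mathbb R}k_t(s-z)\,\nu(dz)
$$
for a positive measure $\nu$. For a bounded solution with continuous initial value $f$, which is the case treated in the proof in [1], this is the usual solution formula, with $\nu(dz)=f(\gamma(z))\,dz$. In general it is Widder's theorem [5]: every non-negative classical solution of the heat equation on $(0,\infty)\times\mathbb R$ has this form.

By Cauchy–Schwarz, $(T-z)^2/t_2\le z^2/t_1+T^2/(t_2-t_1)$. Hence
$$
k_{t_1}(-z)\le\sqrt{t_2/t_1}\;e^{T^2/(4(t_2-t_1))}\,k_{t_2}(T-z).
$$
Integrate against $\nu$ and take logarithms. $\blacksquare$

**Proposition 4.** *For each $m\ge2$, (5) fails for some fields satisfying the hypotheses above. This remains so if $\frac12$ is replaced by any constant depending only on $m$.*

*Proof.* Put $\xi=x_1-x_3$, $\eta=x_2-x_3$ and $v=2(e_1+e_2+e_3)+\sum_{j\ge4}2^{-j}e_j$. For $\lambda>0$ let
$$
A^1=v+\cos(\lambda\xi)\,e_1+\sin(\lambda\xi)\,e_2,\qquad
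A^2=v-\sin(\lambda\xi)\,e_1+\cos(\lambda\xi)\,e_2,
$$
and let $A^k=v$ for $k>2$. All coordinates are positive, and their $C^{1,1}_b$ norms are square-summable.

Differentiation along $v$ annihilates $\xi$ and $\eta$. So on functions of $(\xi,\eta)$ the first two fields act as $c\,\partial_\xi+s\,\partial_\eta$ and $-s\,\partial_\xi+c\,\partial_\eta$, where $c=\cos\lambda\xi$ and $s=\sin\lambda\xi$. The other fields act as zero. On such functions,
$$
\mathcal L=\partial_\xi^2+\partial_\eta^2+\lambda c\,(-s\,\partial_\xi+c\,\partial_\eta)+\lambda s\,(c\,\partial_\xi+s\,\partial_\eta)
=\partial_\xi^2+\partial_\eta^2+\lambda\,\partial_\eta .
$$
Thus $u(t,x)=k_{1+t}(\eta+\lambda t)$ is a bounded positive solution, and its initial value has bounded derivatives of all orders.

Take $x=y=0$, so that $T=0$, and take $t_1=\frac12$, $t_2=1$. The left side of (5) equals $\frac12\log\frac43+\lambda^2/12$. The right side does not depend on $\lambda$, so the inequality fails for large $\lambda$. $\blacksquare$

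The proof of Theorem 4.3 in [1] uses the identity $[\nabla_{A^k}^2,\nabla_{A^l}]=0$. This holds for $k=l$, but not in general.
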